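\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}

\title{Accumulating eco-evolutionary cycles:\\ a $\log\log K$ phase and non-existence of the scaling limit}
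\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider birth and death processes with finitely many types, Lotka--Volterra interactions, carrying capacity $K$ and mutation probabilities bounded by a negative power of $K$. On the time scale $\log K$ such processes follow a deterministic sequence of invasions, but the general convergence theorems stop when the invasion times accumulate. We determine what happens at the accumulation time for every stable periodic sequence of invasions, whatever the signs of the interactions. The process follows one member of a circle of entire solutions of the Lotka--Volterra system, and this member is selected by $\log\log K$ modulo an explicit period. When all these solutions tend to the same stable equilibrium, the scaling limit extends beyond the accumulation. In general it does not. We construct an open set of competitive systems with six types in which every invasion has a globally attractive outcome, and yet the community that survives the accumulation changes infinitely often as $K\to\infty$. The same failure occurs in the matching type predator-prey model once three commensal types are added to it.
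\end{abstract}

\section{Introduction}

Individual-based models of adaptive dynamics are often studied when the mutation probability is a negative power of the carrying capacity $K$. This regime appears in the work of Durrett and Mayberry \cite{DM} and was developed in \cite{BCS,CMT,CKS}. Population sizes are written as powers of $K$ and time is counted in units of $\log K$. As $K\to\infty$, the exponents converge to deterministic piecewise affine functions, whose slopes change whenever a rare type becomes macroscopic and modifies the resident community. These theorems are proved one invasion at a time, and they give no information beyond the limit $S_*$ of the invasion times.

The time $S_*$ can be finite. This was observed for asymmetric competition by Coquille, Kraut and Smadi \cite{CKS}, for dormancy and gene transfer by Blath, Paul and T\'obi\'as \cite{BPT}, and for the Red Queen cycles of a predator-prey system by Costa, Czuppon and Forien \cite{CCF}. In these examples several types become almost macroscopic together as time approaches $S_*$, which is naturally read as the onset of coexistence. Coexistence is proved in \cite{CCF} for a variant of the model that has a strict Lyapunov function, and is left open for the model itself. In a deterministic setting, Champagnat and Henry \cite{CH} obtain a limit for all times under assumptions that attach a unique metastable state to every set of types. Both results rely on the stability of the whole group of types that meet at $S_*$. This leaves a basic question. If each invasion before $S_*$ has a well defined outcome, does the process have a scaling limit after $S_*$?

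We show that the answer is negative, and we identify the information that the exponents fail to record. Suppose that the invasions repeat periodically and that each turn is shorter than the previous one by a factor $\lambda<1$. The first turn lasts a time of order $\log K$, and the invasions cease to be separated when a turn lasts a time of order one. The number of turns in between is $\log\log K/\log(1/\lambda)$, up to a constant. Its fractional part is a phase which has no limit as $K\to\infty$. Theorem~\ref{thm:phase} states that this phase determines the trajectory through the accumulation point, up to a time shift and an error that tends to zero. It requires no Lyapunov function. Theorem~\ref{thm:after} deduces a criterion for the existence of the limit after $S_*$.

The phase can decide which types survive. Under a mild condition, any cycle that ends in a stable equilibrium can be supplemented with three types that do not act on it, in such a way that the enlarged community has no limit (Theorem~\ref{thm:commensal}). Moreover, the limit fails to exist on an open set of purely competitive systems of the kind studied in \cite{CKS} (Theorem~\ref{thm:open}). There, invaders arrive one at a time, and every invasion leads to a globally attractive equilibrium. Immediately after $S_*$ the process sits at one linearly stable equilibrium for some arbitrarily large values of $K$, and at another one for others. The general convergence theorem of \cite{CKS} therefore cannot be extended past accumulation points, even for generic parameters.

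Several ingredients have antecedents. Linear return maps in logarithmic coordinates are a standard tool for heteroclinic cycles \cite{Hofbauer,Chawanya}. Attracting cycles, whose turns lengthen, are known to have divergent time averages \cite{ML,Gaunersdorfer}. The cycles studied here are repelling, and what we need is a description of the orbits that leave them, accurate to $o(1)$ after an unbounded number of turns. Drivas and Mailybaev \cite{DrM} found a related non-uniqueness for homogeneous differential equations with an isolated singularity: after a blow-up, a regularization may select a one-parameter family of continuations. The comparison of the stochastic process with the differential equation during a small multiple of $\log K$ is taken from \cite[Section 6]{CCF}. Resident communities that oscillate on the ecological time scale, as in \cite{BMST}, are a different matter. All the resident states below are equilibria.

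Our results concern periodic sequences of invasions between isolated equilibria. They do not cover aperiodic accumulations, the lines of equilibria in cases B to E of \cite{CCF}, or the transfer and dormancy mechanisms of \cite{CMT,BPT}.

\section{Lotka--Volterra model with power law mutations}

\subsection{Individual-based model}

Let $\cX$ be a finite set of types. Each type has a size exponent $m_i>0$, and we put $m_*=\min_i m_i$. Let $N_i^K(t)$ be the number of individuals of type $i$ and let $Z_i^K(t)=N_i^K(t)/K^{m_i}$. An individual of type $i$ gives birth and dies at the respective rates
\[
b_i+\sum_j b_{ij}Z_j^K(t)\qquad\text{and}\qquad d_i+\sum_j d_{ij}Z_j^K(t),
\]
where all the coefficients are nonnegative. Its offspring has type $j\neq i$ with probability $\mu^K_{ij}\le K^{-v}$, for a fixed $v>0$, and $\mu_{ij}^K=0$ unless $m_i=m_j$. The choice $b_{ij}=0$, $m_i=1$ gives the competitive model of \cite{CKS}. The predator-prey model of \cite{CCF} is another special case. We only consider the process until $Z^K$ leaves a bounded set, so explosion plays no role.

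Instead of the exponent of a type we record its \emph{deficit}
\[
U_i^K(t)=m_i-\frac{\log(1+N_i^K(t\log K))}{\log K}.
\]
Macroscopic types have a deficit close to zero.

\subsection{Large population limit}

Products, exponentials and logarithms of vectors are taken coordinatewise. With $r_i=b_i-d_i$ and $A_{ij}=d_{ij}-b_{ij}$, the large population limit is
\begin{equation}\label{eq:LV}
\dot z=z\,f(z),\qquad f(z)=r-Az .
\end{equation}
For a set of types $J$, the \emph{face} $J$ is the invariant set of those $z\ge0$ that vanish outside $J$. An equilibrium is \emph{linearly stable in the face $J$} if the Jacobian of the system restricted to $J$ has its spectrum in the open left half-plane. Asymptotic stability is understood relative to the nonnegative orthant.

We use two classical estimates. The first is a quantitative law of large numbers, in the spirit of \cite[Chapter 11]{EK}.

\begin{lemma}\label{lem:LLN}
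For every compact $\cK\subset\R_+^{\cX}$ there is a constant $\Lambda$ with the following property. Let $z$ solve \eqref{eq:LV} and stay in $\cK$ on $[0,T]$, let $Z^K(0)$ be deterministic, let $\eta>0$, and set
$\Delta=(|Z^K(0)-z(0)|+\Lambda TK^{-v}+\eta)e^{\Lambda T}$. If $\Delta<1$, then
\[
\P\Big(\sup_{t\le T}|Z^K(t)-z(t)|>\Delta\Big)\le\Lambda TK^{-m_*}\eta^{-2}.
\]
\end{lemma}

The second says that stable equilibria resist small perturbations.

\begin{lemma}\label{lem:pert}
Let $\hat z$ be an asymptotically stable equilibrium of a system \eqref{eq:LV}, and let $\cK$ be a compact subset of its basin. For every small $\eta>0$ there exist $T,\eta'>0$ with the following property. Suppose that $\dot z=z(f(z)+F(t))$ on an interval starting at $0$, that $z(0)\in\cK$, and that $\int|F|\le\eta'$ on every subinterval of length at most one. Then $|z(t)-\hat z|\le\eta$ for all $t\ge T$ in the interval. If the interval is $[0,\infty)$ and $F(t)\to0$, then $z(t)\to\hat z$.
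\end{lemma}

\noindent The proofs are given in Sections~\ref{app:LLN} and~\ref{app:pert}.

\section{Limit at the mutation scale}

\subsection{Invasion cycles of the deterministic system}

Fix a set $E\subset\cX$, which will consist of the types involved in the accumulation. From now on \eqref{eq:LV} is restricted to the face $E$, and points of $\R^E$ are extended by zero when needed. We assume that the community limits its own growth.
\begin{enumerate}[label=(H\arabic*),start=0]
\item There exist $\omega\in(0,\infty)^E$ and $c>0$ such that $\sum_i\omega_iz_i(Az)_i\ge c|z|^2$ for all $z\in\R_+^E$.
\end{enumerate}
This holds, for instance, when $A$ has nonnegative entries and a positive diagonal.

Let $(I_k,j_k)_{k\in\Z}$ be a periodic sequence with minimal period $p$. Here $I_k\subset E$ is the set of residents during phase $k$, and $j_k\in E\setminus I_k$ is the invader that ends this phase. Put $J_k=I_k\cup\{j_k\}$.
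\begin{enumerate}[label=(H\arabic*),start=1]
\item There are equilibria $\bar z^k$ with support $I_k$ such that $I_{k+1}\subset J_k$ and $\bar z^{k+1}$ is linearly stable in the face $J_k$. The fitness vector $f^k=f(\bar z^k)$ satisfies $f^k_{j_k}>0$.
\item The orbit in the face $J_k$ that leaves $\bar z^k$ with $z_{j_k}>0$ converges to $\bar z^{k+1}$.
\end{enumerate}
The orbit in (H2) is one branch of a one-dimensional unstable manifold, so it is unique. Note that $j_{k+1}\notin J_k$, because $f^{k+1}\le0$ on $J_k$.

During phase $k$ the deficits belong to $V_k=\{u\in\R^E:u_i=0\text{ for }i\in I_k\}$ and move with velocity $-f^k$. The time until the invasion and the deficits at that time are the linear functions
\[
\sigma_k(u)=u_{j_k}/f^k_{j_k},\qquad M_ku=u-\sigma_k(u)f^k .
\]
The vector $M_ku$ vanishes on $J_k$, so it belongs to $V_{k+1}$. Let $M=M_{p-1}\cdots M_0:V_0\to V_0$.
\begin{enumerate}[label=(H\arabic*),start=3]
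\item The map $M$ has an algebraically simple eigenvalue $\lambda\in(0,1)$ which exceeds the moduli of all its other eigenvalues. For an associated eigenvector $w^0$, the vectors defined by $w^{k+1}=M_kw^k$ and $w^{k+p}=\lambda w^k$ satisfy $w_i^{k+1}>0$ for all $k$ and all $i\notin J_k$.
\end{enumerate}

\begin{defi}
Under \textup{(H0)--(H3)} we call $(I_k,j_k)$ a \emph{stable accumulating cycle} with ratio $\lambda$.
\end{defi}

Condition (H3) says that there is a self-similar sequence of invasions and that it attracts the nearby ones up to scale. The four conditions are open in $(r,A)$. If a single type lies outside $J_k$ for some $k$, then $M$ has rank at most one and the spectral gap is automatic.

\subsection{Definition of the limiting process}

The durations $\ell_k=\sigma_k(w^k)$ are positive. Put $\bar s_k=\sum_{l\ge k}\ell_l$ and normalize $w^0$ by $\bar s_0=1$. The \emph{self-similar path} is
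\[
\bar u(s)=w^k-(s+\bar s_k)f^k,\qquad -\bar s_k\le s\le-\bar s_{k+1}.
\]
It is defined for $s<0$ and satisfies $\bar u(\lambda s)=\lambda\bar u(s)$. Let $g^k=(w^k+w^{k+1})/2$ be its value in the middle of phase $k$, and write $g=g^0$. Let $\chi$ be the linear form on $V_0$ with $\chi\circ M=\lambda\chi$ and $\chi(w^0)=1$.

For $u\in V_0$ set $u^0=u$, $s_0=0$, $u^{k+1}=M_ku^k$ and $s_{k+1}=s_k+\sigma_k(u^k)$. We call $u$ \emph{admissible} if $\chi(u)>0$, $u_i>0$ for $i\notin I_0$, and $u_i^{k+1}>0$ for all $k\ge0$ and $i\notin J_k$. The \emph{limiting path} of such a $u$ is
\[
u(t)=u^k-(t-s_k)f^k\quad(s_k\le t\le s_{k+1}),\qquad S_*=S_*(u)=\lim_{k\to\infty}s_k<\infty,\qquad u(S_*)=0 .
\]
This is the path of \cite{CKS,CCF} when the deficits are too small for mutation to matter. The number $\chi(u)$ can be read from the invasion times, since $\chi(u)=\lim_n\lambda^{-n}(S_*-s_{np})$.

The passage through $S_*$ is described by the following orbits, which leave the cycle.

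\begin{prop}\label{prop:zeta}
To every stable accumulating cycle one can associate a uniformly bounded family $(\zeta^\rho)_{\rho>0}$ of solutions $\zeta^\rho:\R\to(0,\infty)^E$ of \eqref{eq:LV} with the following properties.
\begin{enumerate}[label=\roman*)]
\item We have $\zeta^{\lambda\rho}=\zeta^\rho$, and $\zeta^\rho(t)$ is jointly continuous in $\rho$, $t$ and $(r,A)$.
\item As $\rho\to\infty$, $-\rho^{-1}\log\zeta^\rho(\rho s)\to\bar u(s)$ for $s<0$, and $\zeta^\rho(\rho s)\to\bar z^k$ for $s\in(-\bar s_k,-\bar s_{k+1})$.
\item There is a constant $C$ such that, for all $\rho>0$, $t\le0$ and $T\ge2$,
\[
\int_{t-T}^t\dist\big(\zeta^\rho(t'),\{\bar z^0,\dots,\bar z^{p-1}\}\big)\,dt'\le C\log T .
\]
\item The solutions $\zeta^\rho$ and $\zeta^{\rho'}$ are time translates of each other only if $\rho'/\rho\in\lambda^{\Z}$.
\end{enumerate}
\end{prop}
\noindent The construction is given in Section~\ref{sec:zeta}, see formula \eqref{eq:defzeta}.

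\subsection{Main results}

\paragraph{Assumption on the initial conditions.} For some $u\in V_0$ and $\delta>0$, we assume that
\begin{equation}\label{eq:init}
Z^K(0)\to\bar z^0\ \text{ and }\ U^K_E(0)\to u\ \text{ in probability},\qquad
\P\big(U_i^K(0)\ge\delta\text{ for all }i\notin E\big)\to1 .
\end{equation}

\begin{theo}\label{thm:phase}
Consider a stable accumulating cycle. There is an open cone $\cC\subset V_0$ of admissible vectors containing $g$, and for each $\delta>0$ there is $\eps>0$, such that the following holds under \eqref{eq:init} whenever $u\in\cC$, $|u|<\eps$ and $S_*(u)<\eps$.
\begin{enumerate}[label=\roman*)]
\item In probability, $U_E^K(t)\to u(t)$ uniformly on $[0,S_*]$, and $Z^K(t\log K)\to\bar z^k$ for $t\in(s_k,s_{k+1})$.
\item There are times $T_K$, depending only on $K$ and $Z^K(0)$, such that $T_K/\log K\to S_*$ and, for every $T>0$,
\[
\sup_{|t|\le T}\big|\log Z_E^K(T_K+t)-\log\zeta^{\chi(u)\log K}(t)\big|\longrightarrow0
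\]
in probability.
\end{enumerate}
\end{theo}

\begin{rem}\label{rem:restart}
The restrictions on $u$ only mean that we start shortly before the accumulation. Suppose that the deficits and densities are known to converge before $S_*$, that the limit coincides from some time on with the path of an admissible vector, and that the deficits outside $E$ stay bounded away from zero. Then the assumptions of Theorem~\ref{thm:phase} hold in the middle of phase $np$ for large $n$, because $\lambda^{-n}M^nu\to\chi(u)w^0$. One can restart the process there. This multiplies $\chi(u)$ by $\lambda^n$ and does not change $\zeta^{\chi(u)\log K}$.
\end{rem}

The orbit selected in Theorem~\ref{thm:phase} depends on $K$ through the \emph{phase}
\[
\theta_K=\frac{\log\log K+\log\chi(u)}{\log(1/\lambda)}\pmod 1 .
\]
Before reduction modulo $1$, this sequence tends to infinity with increments that tend to zero. Every point of $\R/\Z$ is therefore a limit point of $(\theta_K)$, and by Proposition~\ref{prop:zeta} iv) the trajectory seen from the accumulation point never converges. For an asymptotically stable equilibrium $\hat z\in\R_+^E$, define the open set
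\[
\cO(\hat z)=\{\theta\in\R/\Z:\ \zeta^{\lambda^{-\theta}}(t)\to\hat z\text{ as }t\to\infty\}.
\]

\begin{theo}\label{thm:after}
Under the assumptions of Theorem~\ref{thm:phase}, let $K\to\infty$ along a sequence on which $\theta_K\to\theta\in\cO(\hat z)$. Then, for $t\in(S_*,\eps]$,
\begin{equation}\label{eq:after}
Z^K(t\log K)\to\hat z,\qquad U_E^K(t)\to-(t-S_*)f(\hat z)\qquad\text{in probability.}
\end{equation}
If $\cX=E$, then $Z^K\to\hat z$ uniformly on $[t\log K,K^{m_*/2}]$, in probability. In particular:
\begin{enumerate}[label=\roman*)]
\item If $\cO(\hat z)=\R/\Z$, these limits hold along the full sequence. This is the case when $\hat z$ attracts all positive solutions.
\item If $\cO(\hat z)$ and $\cO(\hat z')$ are nonempty and $f(\hat z)\ne f(\hat z')$, then neither $Z^K(t\log K)$ nor $U^K(t)$ converges in law for any $t\in(S_*,\eps]$. If $\cX=E$, then $Z^K(t\log K)$ does not converge in law for any $t>S_*$.
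\end{enumerate}
\end{theo}

The second alternative is always within reach of the first.

\begin{theo}\label{thm:commensal}
Consider a stable accumulating cycle with $\cO(\hat z)=\R/\Z$, where $\hat z$ is outside the affine hull of $\bar z^0,\dots,\bar z^{p-1}$. One can add three types, which do not affect the growth rates of the types in $E$, with the following properties.
\begin{enumerate}[label=\roman*)]
\item The enlarged system has a stable accumulating cycle with the same invaders and the same invasion times. The new types are resident in every phase.
\item It has asymptotically stable equilibria $(\hat z,x^a)$ and $(\hat z,x^b)$ to which Theorem~\ref{thm:after} ii) applies. Among the new types, only the first is present in $x^a$ and only the second in $x^b$.
\end{enumerate}
\end{theo}

By Lemma~\ref{lem:hull} below, the condition on the affine hull is automatic when $\hat z$ is positive and no type invades twice in a period. Finally, non-convergence is robust and needs nothing but competition.

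\begin{theo}\label{thm:open}
There is a nonempty open set of parameters $(r,A)\in(0,\infty)^6\times(0,\infty)^{6\times6}$ for which the following holds.
\begin{enumerate}[label=\roman*)]
\item The system has a stable accumulating cycle of period three. For each $k$, the equilibrium $\bar z^{k+1}$ attracts every solution in the face $J_k$ that is positive on $I_{k+1}$.
\item There are two linearly stable equilibria, with supports $\{1,2,3,4\}$ and $\{1,2,3,5\}$, whose sets $\cO$ are both nonempty.
\end{enumerate}
Consequently, under the assumptions of Theorem~\ref{thm:phase}, the process converges before $S_*$, and neither its densities nor its exponents converge just after $S_*$.
\end{theo}

\section{Behaviour at the accumulation point}

\subsection{Successive turns of the cycle}

We work with $y=\log z$, which solves $\dot y=r-Ae^y$, and we write $\Phi_t$ for the flow. By (H0), the convex set $\mathcal D=\{y:\omega\cdot e^y\le R_0\}$ is forward invariant for large $R_0$. The vector field is bounded and Lipschitz on $\mathcal D$. We take $R_0$ so large that all the initial points considered below lie in $\mathcal D$. The constants $c,C>0$ may change from line to line. In this section and in Section~\ref{app:turn}, they can be chosen uniformly for $(r,A)$ in a small neighbourhood of the given parameters.

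Let $\bar y^k$ equal $\log\bar z^k$ on $I_k$ and $0$ elsewhere. Every $y\in\R^E$ has a unique decomposition
\[
y=[u,\nu]_k:=\bar y^k-u+\nu,\qquad u\in V_k,\quad \nu\text{ supported by }I_k .
\]
We omit the index when it is a multiple of $p$. It is convenient to observe the solution in the middle of the phases. Set
\[
\Pi_ku=u-\tfrac12\sigma_k(u)f^k,\qquad P_k=\Pi_{k+1}M_k,\qquad P=P_{p-1}\cdots P_0 .
\]
Since $M_k\Pi_k=M_k$, we have $P_kg^k=g^{k+1}$, $P=\Pi_0M$ and $M\Pi_0=M$. Hence $P$ has the same characteristic polynomial as $M$, with $Pg=\lambda g$, $\chi\circ P=\lambda\chi$ and $\chi(g)=1$. It follows that
\begin{equation}\label{eq:power}
\lambda^{-n}P^nu\to\chi(u)g\qquad(u\in V_0).
\end{equation}

The next lemma says that one turn is an affine map, up to an exponentially small error. It also says that one turn amplifies perturbations by a bounded factor, however long it lasts.

\begin{lemma}\label{lem:turn}
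There exist $a\in V_0$, an affine function $\cT$ on $V_0$ and constants $\delta_0,R_1>0$ with the following property. Let $\rho\ge R_1$ and $y(0)=[u,\nu]$, where $|u-\rho g|\le\delta_0\rho$ and $|\nu|\le\delta_0$. Then there is a time $T$ such that $y(T)=[u',\nu']$ and
\begin{gather}
|u'-Pu-a|+|T-\cT(u)|\le C(|\nu|+e^{-c\rho}),\qquad|\nu'|\le Ce^{-c\rho},\label{eq:turn}\\
\int_0^T\dist\big(e^{y(t)},\{\bar z^0,\dots,\bar z^{p-1}\}\big)\,dt\le C.\label{eq:turnL1}
\end{gather}
Every solution $\tilde y$ with $|\tilde y(0)-y(0)|\le\delta_0$ satisfies
\begin{equation}\label{eq:turnLip}
\sup_{t\le T}|\tilde y(t)-y(t)|\le C|\tilde y(0)-y(0)| .
\end{equation}
The linear part $\cT_{\rm lin}(u)$ is the time at which the limiting path of $u$ reaches the middle of phase $p$.
\end{lemma}

We define the cone of Theorem~\ref{thm:phase} by
\[
\cC=\Big\{u\in V_0:\ \sup_{n\ge0}|\lambda^{-n}P^nu-\chi(u)g|<\tfrac12\delta_0\chi(u)\Big\}.
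\]
It is open, because the supremum is a finite seminorm by \eqref{eq:power}. If $\delta_0$ is small, as we may assume, its elements are admissible by (H3). For $u\in\cC$ we have $S_*(u)=\sum_{n\ge0}\cT_{\rm lin}(P^nu)$.

\begin{lemma}\label{lem:before}
Let $L\to\infty$, and let $y^L$ be solutions with $y^L(0)=[u^L,\nu^L]$, where $u^L/L\to u\in\cC$ and $\nu^L\to0$. Then $-y^L(tL)/L\to u(t)$ uniformly on $[0,S_*]$, and $e^{y^L(tL)}\to\bar z^k$ locally uniformly on $(s_k,s_{k+1})$.
\end{lemma}
\noindent Both lemmas are proved in Section~\ref{app:turn}.

\medskip
Let $u_*$ be the fixed point of $u\mapsto Pu+a$. The contraction of $P$ prevents the errors in \eqref{eq:turn} from piling up.

\begin{lemma}\label{lem:iter}
There is $R_2\ge\max(1,R_1)$ with the following property. Let $y(0)=[u_0,\nu_0]$, where $u_0-u_*\in\cC$ and $|\nu_0|\le\delta_0$. Put $\rho_n=\lambda^n\chi(u_0-u_*)$ and $\hat u_n=u_*+P^n(u_0-u_*)$. As long as $\rho_n\ge R_2$, Lemma~\ref{lem:turn} applies successively and gives times $0=t_0<t_1<\cdots$ with $y(t_n)=[u_n,\nu_n]$ and
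\begin{equation}\label{eq:iter}
|u_n-\hat u_n|+|\nu_n|+|t_{n+1}-t_n-\cT(\hat u_n)|\le C\big(\lambda^n|\nu_0|+e^{-c\rho_n}\big).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that Lemma~\ref{lem:turn} applies with $\rho=\rho_i$ for all $i<n$, and let $\Delta_i=u_{i+1}-Pu_i-a$. By \eqref{eq:turn}, $|\Delta_0|\le C(|\nu_0|+e^{-c\rho_0})$, while $|\Delta_i|\le Ce^{-c\rho_i}$ for $i\ge1$. Since
\[
u_n-\hat u_n=\sum_{i<n}P^{n-1-i}\Delta_i\qquad\text{and}\qquad\|P^j\|\le C\lambda^j,
\]
the first two terms of \eqref{eq:iter} are bounded as stated, with a constant that does not depend on $n$ or $R_2$. By the definition of $\cC$, $|u_n-\rho_ng|\le\frac12\delta_0\rho_n+C$. If $R_2$ is large and $\rho_n\ge R_2$, this is at most $\delta_0\rho_n$, and $|\nu_n|\le\delta_0$. So Lemma~\ref{lem:turn} applies once more, and it also gives the bound on $t_{n+1}-t_n$.
\end{proof}

\subsection{Construction of the orbits that leave the cycle}\label{sec:zeta}

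For large $\rho$ define
\[
y_\rho=[u_*+\rho g,0],\qquad\Theta(\rho)=S_*(g)\,\rho+\cT(u_*)\frac{\log\rho}{\log(1/\lambda)} .
\]
Since $\cT_{\rm lin}(g)=(1-\lambda)S_*(g)$, we have
\begin{equation}\label{eq:Theta}
\Theta(\rho)-\Theta(\lambda\rho)=\cT(u_*+\rho g).
\end{equation}
We increase $R_2$ so that $\Theta$ is positive and increasing on $[R_2,\infty)$.

\paragraph{Step 1: Perturbations grow polynomially.}
There is $\beta>0$ such that, for each $T>0$, some constant $C_T$ satisfies
\begin{equation}\label{eq:poly}
\sup_{0\le t\le\Theta(\rho)+T}|\Phi_ty-\Phi_ty_\rho|\le C_T\rho^\beta|y-y_\rho|
\qquad\text{if }\rho\ge R_2,\ |y-y_\rho|\le\rho^{-\beta}/C_T .
\end{equation}
Indeed, apply Lemma~\ref{lem:iter} to the solution started from $y_\rho$, and let $n$ be the last index with $\lambda^n\rho\ge R_2$. Then $n\le C\log\rho$, so by \eqref{eq:turnLip} the first $n$ turns multiply the distance by at most $\rho^\beta$. By \eqref{eq:iter} and \eqref{eq:Theta}, they end at time $t_n=\Theta(\rho)+O(1)$. Gronwall's lemma covers the remaining time, which is at most $T+O(1)$.

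\paragraph{Step 2: Definition of $\zeta^\rho$.}
By \eqref{eq:turn}, \eqref{eq:Theta} and the boundedness of the vector field,
\[
\big|\Phi_{\Theta(\rho/\lambda)-\Theta(\rho)}\,y_{\rho/\lambda}-y_\rho\big|\le Ce^{-c\rho}.
\]
Set $\psi_\rho(t)=\Phi_{t+\Theta(\rho)}y_\rho$. For $\rho$ large in terms of $T$, \eqref{eq:poly} gives $|\psi_{\rho/\lambda}-\psi_\rho|\le C_T\rho^\beta e^{-c\rho}$ on $[-\Theta(\rho),T]$. These errors are summable along geometric sequences. Therefore the limit
\begin{equation}\label{eq:defzeta}
\log\zeta^\rho(t):=\lim_{n\to\infty}\Phi_{t+\Theta(\lambda^{-n}\rho)}\,y_{\lambda^{-n}\rho}
\end{equation}
exists for all $\rho>0$ and $t\in\R$. It is a solution with values in $\mathcal D$. For large $\rho$,
\begin{equation}\label{eq:zetaclose}
\sup_{-\Theta(\rho)\le t\le T}|\log\zeta^\rho(t)-\psi_\rho(t)|\le C_Te^{-c\rho}.
\end{equation}

\paragraph{Step 3: Proof of Proposition~\ref{prop:zeta}.}
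The identity $\zeta^{\lambda\rho}=\zeta^\rho$ is clear from \eqref{eq:defzeta}. Each term of that sequence is continuous in $\rho$, $t$ and $(r,A)$, and the convergence is locally uniform. This proves i).

For fixed $n$, \eqref{eq:zetaclose} gives $\log\zeta^\rho(-\Theta(\lambda^{-n}\rho))=y_{\lambda^{-n}\rho}+o(1)$ as $\rho\to\infty$. We apply Lemma~\ref{lem:before} from this time, with $L=\rho$ and $u=\lambda^{-n}g$. Since $\Theta(\lambda^{-n}\rho)/\rho\to S_*(u)$, we get ii) for $s>-\lambda^{-n}S_*(g)$, and $n$ is arbitrary.

For iii), we may assume that $\rho\in[R,R/\lambda)$ for a large fixed $R$. Up to an error of bounded length, each interval $[-\Theta(\lambda^{-n-1}\rho),-\Theta(\lambda^{-n}\rho)]$ with $n\ge0$ is a turn to which \eqref{eq:turnL1} applies. The lengths of these intervals grow geometrically, so an interval of length $T$ meets $O(\log T)$ of them. The remaining interval $[-\Theta(\rho),0]$ has bounded length.

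Finally, suppose that $\zeta^{\rho'}$ is a translate of $\zeta^\rho$, and let $\vartheta=\rho'/\rho$. Using ii) along $\lambda^{-n}\rho$ and $\lambda^{-n}\rho'$, we obtain $\bar u(\vartheta s)=\vartheta\bar u(s)$. The set of zero coordinates of $\bar u$ is $I_k$ inside phase $k$ and $J_k$ at its end. Thus $s\mapsto\vartheta s$ shifts the phases by a period of $(I_k,j_k)$, that is, by $np$ for some $n\in\Z$. Hence $\vartheta=\bar s_{np}=\lambda^n$.\qed

\subsection{Proof of Theorems~\ref{thm:phase} and~\ref{thm:after}}

Put $L=\log K$. Let $z^K$ be the solution of \eqref{eq:LV} in the face $E$ that starts from $Z_E^K(0)$, and let $y^K=\log z^K$. By \eqref{eq:init} and the choice of $\eps<m_*$ made below, there is a deterministic sequence $\eta_K\to0$ such that, with probability tending to one,
\[
y^K(0)=[u^L,\nu^L],\qquad|u^L/L-u|+|\nu^L|\le\eta_K,\qquad Z_i^K(0)\le K^{-\delta}\quad(i\notin E).
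\]
We condition on an initial state of this kind. All the estimates are uniform over such states.

\paragraph{Step 1: Comparison with the differential equation.}
The solution $z^K$ stays in the compact set $\cK=\{z\in\R_+^E:\omega\cdot z\le R_0\}$. Let $\Lambda$ be given by Lemma~\ref{lem:LLN}, and increase it so that it bounds $|f|$ on $\cK$. Set
\[
a_0=\min(\delta,v,m_*/3),\qquad\eps=\frac{a_0}{2\Lambda+2}.
\]
Lemma~\ref{lem:LLN}, with $T=\eps L$ and $\eta=K^{-a_0}$, shows that $|Z^K-z^K|\le CLK^{-a_0+\Lambda\eps}$ on $[0,\eps L]$ with probability tending to one. Since $|u|<\eps$, we also have $z_i^K\ge K^{-(1+\Lambda)\eps}$ on this interval for $i\in E$. Therefore
\begin{equation}\label{eq:shadow}
\sup_{t\le\eps L}\Big(|Z^K(t)-z^K(t)|+|\log Z_E^K(t)-y^K(t)|\Big)\to0\qquad\text{in probability}.
\end{equation}
Moreover $N_i^K$ is large throughout for $i\in E$, so $U_E^K(t)+y^K(tL)/L\to0$ uniformly on $[0,\eps]$. Together with Lemma~\ref{lem:before}, this proves Theorem~\ref{thm:phase} i).

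\paragraph{Step 2: Selection of the phase.}
Fix a large $R$, and let $n$ be the integer for which $\hat\rho:=\lambda^n\chi(u)L$ belongs to $[R,R/\lambda)$. For large $K$ we have $u^L-u_*\in\cC$, so Lemma~\ref{lem:iter} applies up to turn $n$. Since $n\to\infty$ while $\lambda^nL$ stays bounded, \eqref{eq:power} gives
\[
P^n(u^L-u_*)=\lambda^nL\,(\chi(u)g+o(1))=\hat\rho g+o(1).
\]
The initial uncertainty, which is $o(L)$, has thus been contracted to $o(1)$. By \eqref{eq:iter},
\[
|y^K(t_n)-y_{\hat\rho}|\le Ce^{-cR}+o(1).
\]
Set $T_K^R=t_n+\Theta(\hat\rho)$, and recall that $\zeta^{\hat\rho}=\zeta^{\chi(u)L}$. For $R$ large in terms of $T$, \eqref{eq:poly} and \eqref{eq:zetaclose} yield
\[
\limsup_{K\to\infty}\ \sup_{|t|\le T}\big|y^K(T_K^R+t)-\log\zeta^{\chi(u)L}(t)\big|\le C_TR^\beta e^{-cR}.
\]
Also, by \eqref{eq:iter}, $t_n=\sum_{i<n}\cT_{\rm lin}(P^iu^L)+O(n)$, so $T_K^R/L\to S_*$. Let $T_K=T_K^{R}$ with $R=R(K)$ tending to infinity slowly enough. By a diagonal argument, Theorem~\ref{thm:phase} ii) holds with $y^K$ in place of $\log Z_E^K$. Since $S_*<\eps$, \eqref{eq:shadow} completes the proof.

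\paragraph{Step 3: After the accumulation.}
Suppose that $\theta_K\to\theta\in\cO(\hat z)$, and fix a small $\eta>0$. By asymptotic stability there exist $\eta',T'>0$ such that every solution starting within $\eta'$ of $\hat z$ stays within $\eta/2$ of $\hat z$, and is within $\eta'/2$ of it at time $T'$. Choose $T$ with $|\zeta^{\lambda^{-\theta}}(T)-\hat z|<\eta'$.

By Step 2 and the continuity of $\zeta^\rho$ in $\rho$, for large $K$ we have $|z^K(T_K+T)-\hat z|<\eta'$ and $y^K(T_K+T)=O(1)$. From then on $|z^K-\hat z|\le\eta$, so $\dot y^K=f(\hat z)+O(\eta)$. As $\eta$ is arbitrary, \eqref{eq:after} follows from \eqref{eq:shadow}.

If $\cX=E$, apply Lemma~\ref{lem:LLN} on successive intervals of length $T'$. Started within $\eta'$ of $\hat z$, the process stays within $\eta$ of $\hat z$ and ends the interval within $\eta'$ of it, except with probability $O(K^{-m_*})$. A union bound over $O(K^{m_*/2})$ intervals gives the uniform convergence.

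Statement i) of Theorem~\ref{thm:after} follows from the compactness of $\R/\Z$. Statement ii) holds because every point of $\R/\Z$ is a limit point of $(\theta_K)$.\qed

\section{Communities without a scaling limit}

\subsection{A switch with three types}

The added types will compete through the matrix
\[
B=\begin{pmatrix}8&5&3\\5&3&8\\7&0&9\end{pmatrix},\qquad B\one=16\cdot\one,\qquad\one=(1,1,1).
\]
Its eigenvalues are $16$ and $2\pm3\mathrm i$, but its leading $2\times2$ minor is negative. As a result, the three types coexist when their growth rates are equal, while the first two exclude each other once the third is suppressed.

\begin{lemma}\label{lem:switch}
\begin{enumerate}[label=\roman*)]
\item Let $\cV(x)=\log(1+\one\cdot x)-\frac14\sum_i\log x_i$. Along positive solutions of $\dot x=x(B(\one-x)+F)$, with $\xi=x-\one$,
\begin{equation}\label{eq:V}
\frac{d}{dt}\cV(x)=\frac{-Q(\xi)+\big(\xi-\frac14(\one\cdot\xi)\one\big)\cdot F}{1+\one\cdot x},
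\end{equation}
where $Q(\xi)=3(\xi_1+\frac12\xi_2)^2+(\frac12\xi_2+\xi_3)^2+3\xi_3^2$. In particular, for $\varphi>0$, the equilibrium $\varphi\one$ of $\dot x=x(16\varphi\one-Bx)$ is linearly stable and attracts all positive solutions.
\item Let $0<\varphi_-<\varphi_c<\varphi_+$ and $\varrho^*=(13\varphi_c,8\varphi_c,-H)$ with $H>0$. The system $\dot x=x(\varrho^*-Bx)$ has the linearly stable equilibria
\[
x^a=(\tfrac{13}8\varphi_c,0,0),\qquad x^b=(0,\tfrac83\varphi_c,0).
\]
For large $H$, the point $\varphi_-\one$ lies in the basin of $x^a$, and $\varphi_+\one$ lies in the basin of $x^b$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The function $\cV$ is the usual Lyapunov function of the equivalent replicator equation \cite[Chapter 7]{HS}. Its gradient with respect to $\log x$ is $(\xi-\frac14(\one\cdot\xi)\one)/(1+\one\cdot x)$. The column sums of $B$ are $(20,8,20)$, and
\[
\xi\cdot B\xi-(\xi_1+\xi_2+\xi_3)(5\xi_1+2\xi_2+5\xi_3)=3\xi_1^2+3\xi_1\xi_2+\xi_2^2+\xi_2\xi_3+4\xi_3^2=Q(\xi).
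\]
This gives \eqref{eq:V}. The form $Q$ is positive definite and $\cV$ has compact sublevel sets in $(0,\infty)^3$. The last assertion follows for $\varphi=1$, and then for all $\varphi$ by scaling.

ii) By scaling we may take $\varphi_c=1$. The fitness of type $2$ at $x^a$ is $-1/8$, that of type $1$ at $x^b$ is $-1/3$, and type $3$ has negative fitness at both. So both equilibria are linearly stable.

Consider first the face $x_3=0$. Its other equilibria are the repelling origin and $(1,1)$. Put $W=8\log x_1-13\log x_2$. Then $\dot W=x_1-x_2$. On the diagonal $x_1=x_2$ we have
\[
W=-5\log x_1,\qquad\frac{d}{dt}\log\frac{x_1}{x_2}=5(1-x_1).
\]
The solution from $(\varphi_-,\varphi_-)$ enters $\{x_1>x_2\}$ with $W>0$, and $W$ increases while it stays there. It cannot return to the diagonal: at a return point $W>0$ would force $x_1<1$, and there the vector field points into $\{x_1>x_2\}$. Bounded solutions of a planar competitive system converge to an equilibrium \cite[Section 3.4]{HS}. Since $W(1,1)=0$, the only possible limit is $x^a$. The same argument with reversed inequalities sends $(\varphi_+,\varphi_+)$ to $x^b$.

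In the full system started from $\varphi_\pm\one$, we have $x_3(t)\le\varphi_\pm e^{-Ht}$. This perturbs the first two growth rates by a function that tends to zero and has integral $O(1/H)$. Lemma~\ref{lem:pert} concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:commensal}}\label{sec:commensal}

The new types will be slow. Before the accumulation they compute a weighted average of the recent resident communities, and this average depends on the phase. After the accumulation the switch compares it with a threshold.

Choose two affine functions on $\R^E$. The first, $\Sigma$, vanishes at every $\bar z^k$ and satisfies $\Sigma(\hat z)=1$. The second, $\phi$, takes values in $[\frac34,1]$ on the bounded set $\bigcup_\rho\zeta^\rho(\R)$ and is not constant on $\{\bar z^0,\dots,\bar z^{p-1}\}$. Such a function exists because $\bar z^0\neq\bar z^1$.

\paragraph{Step 1: The average depends on the phase.}
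For a measurable function $\varphi:(-\infty,0]\to[\frac34,1]$, define $\xi[\varphi]$ by
\begin{equation}\label{eq:xi}
\frac1{\xi[\varphi](s)}=16\int_{-\infty}^s\exp\Big(-16\int_{s'}^s\varphi\Big)ds' .
\end{equation}
This function takes values in $[\frac34,1]$ and solves $\xi'=16\xi(\varphi-\xi)$. Let $\bar\varphi$ be the step function equal to $\phi(\bar z^k)$ on $(-\bar s_k,-\bar s_{k+1})$, and set $\Xi(\rho)=\xi[\bar\varphi(\cdot/\rho)](0)$. With $\Psi(s)=\int_{-s}^0\bar\varphi$, a change of variables gives
\[
\frac1{\Xi(\rho)}=16\rho\int_0^\infty e^{-16\rho\psi}\,\frac{d\psi}{\bar\varphi(-\Psi^{-1}(\psi))}.
\]
If $\Xi$ were constant, the injectivity of the Laplace transform would make $\bar\varphi$ constant almost everywhere, which is false. So we can choose $\rho_\pm>0$ and $\varphi_c$ with
\[
\varphi_-:=\Xi(\rho_-)<\varphi_c<\varphi_+:=\Xi(\rho_+)\le1 .
\]
Fix $H$ and $\varrho^*$ as in Lemma~\ref{lem:switch} ii). For $\kappa>0$, we add to \eqref{eq:LV} the equations
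\begin{equation}\label{eq:enlarged}
\dot x=\kappa\,x\,(\varrho(z)-Bx),\qquad\varrho(z)=16\phi(z)\one-\Sigma(z)D,\qquad D=16\phi(\hat z)\one-\varrho^* .
\end{equation}
This is again a Lotka--Volterra system. It satisfies $\varrho(\bar z^k)=16\phi(\bar z^k)\one$ and $\varrho(\hat z)=\varrho^*$.

\paragraph{Step 2: The enlarged system has a stable accumulating cycle.}
Condition (H0) holds if we give the new types a small enough weight, since $x\cdot Bx\ge3|x|^2$ for $x\ge0$. The resident equilibria are $(\bar z^k,\phi(\bar z^k)\one)$. The Jacobians are block triangular, so (H1) follows from Lemma~\ref{lem:switch} i).

The orbit that leaves the $k$-th equilibrium projects onto the original one. Along it, $\varrho(z(t))$ converges exponentially fast to $16\phi(\bar z^{k+1})\one$. By \eqref{eq:V}, $\cV(x/\phi(\bar z^{k+1}))$ stays bounded, so $x$ stays in a compact subset of $(0,\infty)^3$. Lemma~\ref{lem:pert} then gives $x\to\phi(\bar z^{k+1})\one$, which is (H2).

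The new types are always resident, so the spaces $V_k$ and the maps $\sigma_k$ and $M_k$ are unchanged. This gives (H3) and statement i). The constants $a$ and $\cT(0)$, which are defined in Section~\ref{app:turn} from the nonresident coordinates of the connecting orbits, are unchanged too. By \eqref{eq:defzeta}, the orbits that leave the enlarged cycle therefore have the form $(\zeta^\rho,x^\rho)$, where $\zeta^\rho$ is the original family and does not depend on $\kappa$.

Because the system is triangular, Lemma~\ref{lem:pert} shows that $(\hat z,x^a)$ and $(\hat z,x^b)$ are asymptotically stable. Their fitness vectors differ in the first two new coordinates. It remains to show that both are reached when $\kappa$ is small.

\paragraph{Step 3: The new types at the accumulation time.}
Take $\rho=\rho_\pm/\kappa$ and use the slow time $s=\kappa t$. Write $z(s)=\zeta^\rho(s/\kappa)$, $x(s)=x^\rho(s/\kappa)$ and $\xi=\xi[\phi\circ z]$. Since $B\one=16\cdot\one$, the ratio $\tilde x=x/\xi$ satisfies, for $s\le0$,
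\[
\tilde x'=\tilde x\,\big(\xi\,B(\one-\tilde x)-\Sigma(z)D\big).
\]
After the time change with density $\xi\in[\frac34,1]$, this is a perturbation of the equation $\dot{\tilde x}=\tilde xB(\one-\tilde x)$. As $\Sigma$ vanishes at every $\bar z^k$, Proposition~\ref{prop:zeta} iii) gives
\[
\sup_{s\le0}\int_{s-2}^s|\Sigma(z)|\le C\kappa\log(2/\kappa),
\]
with $C$ independent of $\kappa\le1$.

For fixed $\kappa$, Proposition~\ref{prop:zeta} i) and ii), applied to the enlarged system, show that $x\to\phi(\bar z^0)\one$ along a sequence of times tending to $-\infty$. So $\tilde x$ belongs to $[\frac12,2]^3$ at arbitrarily early times. This compact set lies in the basin of $\one$. Lemma~\ref{lem:pert} therefore shows that $\tilde x(0)\to\one$ as $\kappa\to0$.

By Proposition~\ref{prop:zeta} ii) for the original system, $\phi(z(s))\to\bar\varphi(s/\rho_\pm)$ for almost every $s<0$ as $\kappa\to0$. Dominated convergence in \eqref{eq:xi} gives $\xi(0)\to\varphi_\pm$. Hence
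\begin{equation}\label{eq:read}
x(0)\longrightarrow\varphi_\pm\one\qquad\text{as }\kappa\to0 .
\end{equation}

\paragraph{Step 4: The new types after the accumulation.}
The set $\{\zeta^\rho(0):\rho>0\}$ is a compact subset of the basin of $\hat z$. So $\zeta^\rho(t)\to\hat z$ as $t\to\infty$, uniformly in $\rho$. For $s\ge0$ we have $x'=x(\varrho^*-Bx+F)$ with $F(s)=\varrho(z(s))-\varrho^*$. This function tends to zero as $s\to\infty$, and $\sup_{s\ge0}\int_s^{s+1}|F|\to0$ as $\kappa\to0$.

By \eqref{eq:read}, Lemma~\ref{lem:switch} ii) and Lemma~\ref{lem:pert}, the following holds for small $\kappa$: $x(s)\to x^a$ if $\rho=\rho_-/\kappa$, and $x(s)\to x^b$ if $\rho=\rho_+/\kappa$. Both sets of phases are therefore nonempty.\qed

\subsection{Proof of Theorem~\ref{thm:open}}

\paragraph{Step 1: An example with nonnegative coefficients.}
We start from the rock-paper-scissors system
\[
\dot z_i=z_i\big(1-z_i-\tfrac32z_{i+1}\big),\qquad i\in\{1,2,3\},\quad z_4:=z_1\text{ in this formula}.
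\]
Indices of these three types are read modulo $3$. When type $i$ is alone at density $1$, type $i+1$ has fitness $1$ and type $i-1$ has fitness $-\frac12$. In the face $\{i,i+1\}$,
\begin{equation}\label{eq:edge}
\frac{d}{dt}(z_i+z_{i+1}-\log z_{i+1})=-\tfrac12z_i-\big[z_i^2+\tfrac32z_i(z_{i+1}-1)+(z_{i+1}-1)^2\big],
\end{equation}
and the bracket is a positive definite form. So type $i+1$ replaces type $i$. Each phase of the self-similar path is half as long as the previous one, and $M$ has rank one. We have a stable accumulating cycle with $p=3$ and $\lambda=\frac18$.

The symmetric part of the interaction matrix has eigenvalues $\frac52,\frac14,\frac14$. By Volterra's function $\sum_i(z_i-\frac25\log z_i)$, the equilibrium $\hat z=\frac25\one$ is linearly stable and attracts all positive solutions. A solution that is bounded on $\R$ satisfies $z_i\le1$, since $\dot z_i\le z_i(1-z_i)$. In Section~\ref{sec:commensal} we can thus take
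\[
\phi(z)=1-\tfrac14z_1,\qquad\Sigma(z)=5(z_1+z_2+z_3-1).
\]
Then $16\phi(\hat z)=14.4>13\varphi_c$, so $D$ has positive coordinates. We call the new types $4,5,6$. The resulting system \eqref{eq:enlarged} has positive intrinsic growth rates and nonnegative interaction coefficients. Its equilibria $(\hat z,x^a)$ and $(\hat z,x^b)$ are linearly stable, and both are reached. We fix $\kappa$ accordingly.

\paragraph{Step 2: Perturbation of the parameters.}
Perturb all the entries of $(r,A)$ by at most $\eta$. For small $\eta$, conditions (H0)--(H3) persist. The two linearly stable equilibria persist with the same supports, and each attracts a neighbourhood that does not depend on the perturbation. In the unperturbed system, each of these neighbourhoods is entered in finite time by some $\zeta^\rho$. By Proposition~\ref{prop:zeta} i), this remains true after a small perturbation. This proves ii).

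For i), consider the face $J_k=\{i,i+1,4,5,6\}$, and let $\bar\zeta=(\bar z^{k+1},\varphi\one)$ be its unperturbed stable equilibrium. Put
\[
\mathcal W(z,x)=z_i+z_{i+1}-\log z_{i+1}+\eta_1\cV(x/\varphi).
\]
By (H0), all solutions enter a bounded forward invariant set that does not depend on the perturbation. On this set, \eqref{eq:V} and \eqref{eq:edge} give $\dot{\mathcal W}\le-c|(z,x)-\bar\zeta|^2$ for the unperturbed system, if $\eta_1>0$ is small. The gradient of $\mathcal W$ in logarithmic coordinates is bounded there. So the perturbed system satisfies
\[
\dot{\mathcal W}\le-c|(z,x)-\bar\zeta|^2+C\eta .
\]
Since $\mathcal W$ is bounded below, every solution in the face that is positive on $I_{k+1}$ comes within $O(\sqrt\eta)$ of $\bar\zeta$. For small $\eta$, it then lies in the basin of the perturbed equilibrium.

Thus i) and ii) hold in a neighbourhood of our example, and this neighbourhood meets $(0,\infty)^6\times(0,\infty)^{6\times6}$. The last assertion follows from Theorems~\ref{thm:phase} and~\ref{thm:after}.\qed

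\begin{rem}
The cycle can also be entered by mutation alone. Take $m_i=1$, a complete mutation graph, and mutation probability $K^{-v}$ with $v<1$ and $1/v$ not an integer. Start with types $1,4,5,6$ at equilibrium and types $2,3$ at their mutation level $K^{1-v}$. By \cite[Theorem 2.2 and Proposition 2.3]{CKS}, the exponents and densities converge as long as invaders arrive one at a time, each invasion has a unique stable outcome, and no type appears or disappears at an invasion time. This requires that no invasion fitness vanish, which holds for generic parameters. The conditions on the invasions are met here by Theorem~\ref{thm:open} i). After the first invasion the limit is self-similar, so Remark~\ref{rem:restart} applies. The limit of \cite{CKS} then exists on $[0,S_*)$ and cannot be continued beyond $S_*$.
\end{rem}

\subsection{The matching type predator-prey model}

We first show that the condition on the affine hull is usually free.

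\begin{lemma}\label{lem:hull}
If no type invades twice in one period of a stable accumulating cycle, then a positive equilibrium $\hat z$ is outside the affine hull of $\bar z^0,\dots,\bar z^{p-1}$.
\end{lemma}

\begin{proof}
Suppose that $\hat z=\sum_{k=0}^{p-1}t_k\bar z^k$ with $\sum_kt_k=1$. Then $\sum_kt_kf^k=f(\hat z)=0$. Extending $(t_k)$ periodically, we get a periodic sequence with $u^{k+1}=u^k-t_kf^k$, defined up to an additive vector.

A type that never invades is resident either in every phase or in none. The second case would give $M$ the eigenvalue $1$. We can therefore choose the additive vector so that $u^k_i=0$ for these types, and $u^{k+1}_{j_k}=0$ for all $k$. A deficit stays constant while its type is resident, so $u^k\in V_k$. Moreover $t_k=\sigma_k(u^k)$, and thus $Mu^0=u^0$. By (H3), $u^0=0$. Then all the $t_k$ vanish, a contradiction.
\end{proof}

The large population limit of the model of \cite{CCF} can be written, with positive coefficients, as
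\[
\dot n_i=n_i\big(c(\bar n-n_0-n_1)-\alpha h_i\big),\qquad
\dot h_i=h_i\big(\gamma(\bar h-h_0-h_1)+\alpha'n_i\big),\qquad i\in\{0,1\}.
\]
Case A of that paper is $0<\bar h<c\bar n/\alpha$. A prey then coexists with its matching predator at densities $\hat n\in(0,\bar n)$ and $\hat h>\bar h$. It coexists with the other predator at densities $\bar n$ and $\bar h$. There is also a positive equilibrium $z^*=(n^*,n^*,h^*,h^*)$.

\begin{cor}\label{cor:CCF}
In case A, the successive resident communities $\{n_0,h_0\}$, $\{n_1,h_0\}$, $\{n_1,h_1\}$, $\{n_0,h_1\}$ form a stable accumulating cycle with ratio $\lambda=(\hat n\bar h/\bar n\hat h)^2$, and $\cO(z^*)=\R/\Z$. Hence, under the assumptions of Theorem~\ref{thm:phase}, $Z^K(t\log K)\to z^*$ for all $t>S_*$. After the addition of three suitable types that do not act on the prey or the predators, the process no longer has a limit after $S_*$.
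\end{cor}

\begin{proof}
Give the weight $\omega_i=\alpha'$ to the prey and $\omega_i=\alpha$ to the predators. The predation terms cancel in (H0), which therefore holds. At a matching equilibrium, the absent prey and predator have fitnesses $\alpha\hat h$ and $-\alpha'\hat n$. At a non-matching one, they have fitnesses $-\alpha\bar h$ and $\alpha'\bar n$. Each resident pair is linearly stable in its own face, so (H1) holds. Successive durations have the ratios $\hat n/\bar n$ and $\bar h/\hat h$, and $M$ has rank one. This gives (H3) and the value of $\lambda$.

For an equilibrium $\bar z$, Volterra's function $\sum_i\omega_i(z_i-\bar z_i\log z_i)$ has derivative
\[
-\alpha'c\,(\delta n)^2-\alpha\gamma\,(\delta h)^2+\sum_i\omega_if_i(\bar z)z_i,
\]
where $\delta n$ and $\delta h$ are the deviations of the total prey and predator densities from their values at $\bar z$. For $\bar z=\bar z^{k+1}$, this is negative in the face $J_k$ except at $\bar z$, which gives (H2).

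For $\bar z=z^*$, the derivative vanishes when $\delta n=\delta h=0$. A positive solution that stays in this set satisfies $(n_0-n_1)(h_0-h_1)=0$, as one sees by differentiating $n_0+n_1$. By analyticity one factor vanishes identically. So does the other, because
\[
\frac{d}{dt}\log\frac{n_0}{n_1}=-\alpha(h_0-h_1),\qquad\frac{d}{dt}\log\frac{h_0}{h_1}=\alpha'(n_0-n_1).
\]
By LaSalle's principle, $z^*$ is asymptotically stable and attracts all positive solutions. The conclusions follow from Theorem~\ref{thm:after} i), Lemma~\ref{lem:hull} and Theorem~\ref{thm:commensal}.
\end{proof}

Theorem 2 of \cite{CCF} gives the convergence of exponents and densities before $S_*$ when the process starts from a matching or a non-matching equilibrium. By Remark~\ref{rem:restart}, the convergence to $z^*$ in Corollary~\ref{cor:CCF} holds for those initial conditions as well.

\appendix
\section{Proofs for the deterministic system}

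\subsection{Proof of Lemma~\ref{lem:pert}}\label{app:pert}

We may assume that $\cK$ contains the closed ball of radius $\eta$ around $\hat z$ in the orthant. Choose $T$ such that all unperturbed solutions from $\cK$ are within $\eta/2$ of $\hat z$ on $[T,2T]$. By Gronwall's lemma, the perturbed solutions are within $\eta$ of $\hat z$ on $[T,2T]$ if $\eta'$ is small. In particular $z(T)\in\cK$, and the argument can be repeated from time $T$. If $F(t)\to0$, we can restart at a late time with any smaller value of $\eta$.\qed

\subsection{Proofs of Lemmas~\ref{lem:turn} and~\ref{lem:before}}\label{app:turn}

Let $q^k:\R\to\R_+^E$ be the connecting orbit of (H2). It is positive on $J_k$, it vanishes elsewhere, and by (H1) it converges exponentially fast at both ends. We fix its time origin by requiring that $q^k_{j_k}(t)\exp(-tf^k_{j_k})\to1$ as $t\to-\infty$. Let $\Gamma^k$ be the primitive of $r-Aq^k$ that satisfies
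\begin{equation}\label{eq:Gamma-}
\Gamma^k(t)=\bar y^k+tf^k+O(e^{-c|t|})\qquad(t\le0).
\end{equation}
Then $\Gamma_i^k=\log q_i^k$ for $i\in J_k$. Hence there is a vector $a^k\in V_{k+1}$ such that
\begin{equation}\label{eq:Gamma+}
\Gamma^k(t)=\bar y^{k+1}-a^k+tf^{k+1}+O(e^{-ct})\qquad(t\ge0).
\end{equation}
By the unstable manifold theorem, $q^k$ depends continuously on $(r,A)$ on compact time intervals, and the exponential bounds are locally uniform. So $a^k$ is continuous in $(r,A)$, and the constants below are locally uniform.

The first estimate is uniform in the length of the time interval.

\begin{lemma}\label{lem:tube}
There is $\delta_1>0$ with the following property. Let $q:[s,t]\to\R_+^E$ be continuous, with $|\log(q_i/q_i^k)|\le\delta_1$ for $i\in J_k$, and with $q_i\le1$ and $\int_s^tq_i\le1$ for $i\notin J_k$. Suppose that
\[
\dot\eta=-A\big(q\,(e^\eta-1)\big)+F,\qquad|\eta|\le\delta_1\quad\text{on }[s,t].
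\]
Then
\begin{equation}\label{eq:tube}
\sup_{[s,t]}|\eta|+\int_s^t|q\eta|\le C\Big(|\eta(s)|+\int_s^t|F|\Big).
\end{equation}
If $q=q^k$ and $s\le0\le t$, then also $|\eta_{I_{k+1}}(t)|\le C\big(e^{-ct}+\int_s^t|F|\big)$.
\end{lemma}

\begin{proof}
Let $T_0$ be large. On $(-\infty,-T_0]$ put $I=I_k$ and $\bar z=\bar z^k$. On $[T_0,\infty)$ put $I=I_{k+1}$ and $\bar z=\bar z^{k+1}$. In both cases the matrix $-A_{II}\operatorname{diag}(\bar z_I)$ is similar to the Jacobian at $\bar z$ in the face $I$, which is stable by (H1). There is thus a Euclidean norm $\|\cdot\|$ on $\R^I$ in which its flow contracts at some rate $2c$.

If $T_0$ is large and $\delta_1$ is small, then $q_I(e^{\eta_I}-1)$ differs from $\bar z_I\eta_I$ by an arbitrarily small multiple of $|\eta_I|$. On each of the two half-lines we therefore have, almost everywhere,
\begin{align}
\frac{d}{dt}\|\eta_I\|&\le-c\|\eta_I\|+C_1\big(|q_{I^c}|\,|\eta|+|F|\big),\label{eq:res}\\
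|\dot\eta|&\le C_1\big(\|\eta_I\|+|q_{I^c}|\,|\eta|+|F|\big).\nonumber
\end{align}
The function $G=|\eta|+c^{-1}(C_1+1)\|\eta_I\|$ then satisfies
\[
\dot G+\|\eta_I\|\le C\big(|q_{I^c}|\,G+|F|\big).
\]
The integral of $|q_{I^c}|$ over the half-line is bounded by a constant. So Gronwall's lemma gives \eqref{eq:tube} on the part of $[s,t]$ that lies in either half-line. On $[-T_0,T_0]$ the estimate follows directly from Gronwall's lemma. Chaining the three pieces proves \eqref{eq:tube}. The last assertion follows by integrating \eqref{eq:res} from $T_0$, since $q^k_{I^c}$ decays exponentially.
\end{proof}

We can now follow one invasion, from the middle of a phase to the middle of the next. Set $\cT_k(u)=\sigma_k(u)+\frac12\sigma_{k+1}(M_ku)$.

\begin{lemma}\label{lem:step}
There is $\delta_2>0$ such that the following holds for $0\le k<p$ and all large $\rho$. Let $y(0)=[u,\nu]_k$, where $|u-\rho g^k|\le\delta_2\rho$ and $|\nu|\le\delta_2$. Put $\sigma=\sigma_k(u)$, $T=\cT_k(u)$ and $\Delta=|\nu|+e^{-c\rho}$.
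\begin{enumerate}[label=\roman*)]
\item We have
\[
\sup_{t\le T}\Big(|y(t)-\Gamma^k(t-\sigma)+M_ku|+|e^{y(t)}-q^k(t-\sigma)|\Big)+\int_0^T|e^{y(t)}-q^k(t-\sigma)|\,dt\le C\Delta .
\]
\item We have $y(T)=[u',\nu']_{k+1}$, with $|u'-P_ku-a^k|\le C\Delta$ and $|\nu'|\le Ce^{-c\rho}$.
\item Every solution with $|\tilde y(0)-y(0)|\le\delta_2$ satisfies $\sup_{t\le T}|\tilde y(t)-y(t)|\le C|\tilde y(0)-y(0)|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sigma'=T-\sigma$. For small $\delta_2$, the ratios $\sigma/\rho$ and $\sigma'/\rho$ are close to $\ell_k/2$ and $\ell_{k+1}/2$. On $[-\sigma,\sigma']$ define $Y=\Gamma^k-M_ku$. By \eqref{eq:Gamma-} and \eqref{eq:Gamma+},
\begin{equation}\label{eq:ends}
Y(-\sigma)=\bar y^k-u+O(e^{-c\rho}),\qquad Y(\sigma')=\bar y^{k+1}-P_ku-a^k+O(e^{-c\rho}).
\end{equation}

For $i\in J_k$ we have $e^{Y_i}=q_i^k$. For $i\notin J_k$, the function $Y_i$ is within $O(1)$ of the piecewise affine function that takes the values $-u_i$, $-(M_ku)_i$ and $-(P_ku)_i$ at the times $-\sigma$, $0$ and $\sigma'$. Divided by $\rho$, these values are close to $-g_i^k$, $-w_i^{k+1}$ and $-g_i^{k+1}$, which are negative by (H3). Hence $Y_i\le-c\rho$ on the whole interval.

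The difference $\eta(t)=y(t+\sigma)-Y(t)$ solves
\[
\dot\eta=-A\big(q^k(e^\eta-1)\big)+F,\qquad F=-A\big(\one_{E\setminus J_k}\,e^{Y+\eta}\big).
\]
As long as $|\eta|\le\delta_1$, we have $|F|\le Ce^{-c\rho}$, and the interval has length $O(\rho)$. After decreasing $c$, Lemma~\ref{lem:tube} gives $|\eta|\le C\Delta$ during that time. This is less than $\delta_1/2$ if $\delta_2$ is small and $\rho$ is large. So the bound holds on all of $[-\sigma,\sigma']$, and \eqref{eq:tube} gives i). Statement ii) follows from \eqref{eq:ends} and the last assertion of Lemma~\ref{lem:tube}.

For iii), the difference $\eta=\tilde y-y$ solves $\dot\eta=-A(q(e^\eta-1))$ with $q=e^y$. By i), this $q$ satisfies the hypotheses of Lemma~\ref{lem:tube} after a time shift by $\sigma$. The same continuation argument applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:turn}]
Apply Lemma~\ref{lem:step} for $k=0,\dots,p-1$, with the same $\rho$. Since $P_kg^k=g^{k+1}$, statement ii) shows that the hypotheses of each step hold if $\delta_0$ is small and $R_1$ is large. Define $\hat u^0=u$ and $\hat u^{k+1}=P_k\hat u^k+a^k$. Then $\hat u^p=Pu+a$ for a fixed vector $a$, and $\cT(u)=\sum_{k<p}\cT_k(\hat u^k)$ is affine with the stated linear part. The actual deficits after $k$ steps differ from $\hat u^k$ by $O(\Delta)$, which gives \eqref{eq:turn}. The bound \eqref{eq:turnL1} follows from i) and the exponential convergence of $q^k$ at both ends. The bound \eqref{eq:turnLip} follows from iii).
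\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:before}]
Fix $n$. Since $u\in\cC$, Lemma~\ref{lem:step} applies to the first $np$ invasions when $L$ is large, with $\rho$ of order $L$ and $\Delta\to0$. Statement i), together with \eqref{eq:Gamma-} and \eqref{eq:Gamma+}, gives both limits up to the middle of phase $np$. As $n$ is arbitrary and the functions $t\mapsto y^L(tL)/L$ are uniformly Lipschitz, the first limit is uniform on $[0,S_*]$.
\end{proof}

\section{Proof for the stochastic process}

\subsection{Proof of Lemma~\ref{lem:LLN}}\label{app:LLN}

Let $\tau$ be the first time at which $Z^K$ is at distance at least $1$ from $\cK$. Up to $\tau$, the semimartingale decomposition of the process is
\[
Z^K(t)=Z^K(0)+\int_0^tZ^K(s)f(Z^K(s))\,ds+\int_0^tF^K(s)\,ds+\mathcal M^K(t).
\]
The term $F^K$ collects the mutations. These only connect types with the same size exponent, so $|F^K|\le CK^{-v}$. The coordinate $i$ makes jumps of size $K^{-m_i}$ at rate at most $CK^{m_i}$. Hence the martingale satisfies $\mathbb E|\mathcal M^K(T\wedge\tau)|^2\le CTK^{-m_*}$.

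By Doob's inequality, $\sup_{t\le T\wedge\tau}|\mathcal M^K(t)|\le\eta$ outside an event of probability at most $CTK^{-m_*}\eta^{-2}$. The map $z\mapsto zf(z)$ is Lipschitz on bounded sets. So, outside that event, Gronwall's lemma gives $|Z^K-z|\le\Delta$ on $[0,T\wedge\tau]$ if $\Lambda$ is large enough. Since $\Delta<1$, this also forces $\tau>T$.\qed

\end{document}
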